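\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ev}{ev}
\newcommand{\varbar}{\overline{\var}}

\begin{document}

\title{Universality for the facets of the $m=4$ amplituhedron}
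\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amplituhedron $\cA_{n,k,m}(Z)$ is the image of the totally nonnegative Grassmannian under a matrix $Z$ with positive maximal minors. It has been expected to be a regular CW ball whose combinatorial structure does not depend on $Z$, as it is for $m=1$. In the physical case $m=4$, Lam recently proved that it is a ball. We show that the rest of the expectation fails for $m=4$. Every finite homotopy type occurs as a minimal intersection of facets of an $m=4$ amplituhedron, for an open set of matrices $Z$. In fact, one fixed collection of facets realizes all flag complexes on $N$ vertices as $Z$ varies, with $n$ and $k$ linear in $N$. We also show that the nerve of the facets is independent of $Z$ for all $n$ if and only if $k\le 2$; it already depends on $Z$ for $\cA_{14,3,4}(Z)$. On the positive side, we describe all facets explicitly, and show that their incidences are independent of $Z$ away from a locus of codimension three.
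\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent Let $Z$ be a real $(k+m)\times n$ matrix which is {\itshape positive}, meaning that all its maximal minors are positive. The {\itshape (tree) amplituhedron} of Arkani-Hamed and Trnka \cite{AHT} is
$$
\cA_{n,k,m}(Z):=\{Z(V): V\in\Gr_{k,n}^{\ge0}\}\subseteq\Gr_{k,k+m},
$$
where $\Gr_{k,n}^{\ge0}$ is the totally nonnegative Grassmannian. The case $m=4$ encodes scattering amplitudes in planar $\mathcal{N}=4$ supersymmetric Yang--Mills theory. For $k=1$ the amplituhedron is a cyclic polytope \cite{Stu}, and for $n=k+m$ it is $\Gr_{k,n}^{\ge0}$, which is a regular CW ball \cite{GKL}.

These examples suggest two expectations, both recorded by Karp and Machacek \cite[Section 1]{KM}. The first is that the combinatorics of $\cA_{n,k,m}(Z)$ does not depend on $Z$. The second is that it is a closed ball with a shellable regular CW decomposition. For $m=1$, Karp and Williams \cite{KW} constructed a regular CW decomposition whose face poset is independent of $Z$, and Karp and Machacek \cite{KM} shelled this poset. For $m=2$, {\L}ukowski \cite{Luk} and Lam \cite{Lam24} found a face poset which is again independent of $Z$, and Lam conjectured that the faces form a regular CW complex. The closed ball property was recently obtained by Hernandez Juan \cite{HJ} for $m=2$ and by Lam \cite{Lam26} for $m=4$. The face structure for $m=4$ has remained unknown; see \cite{FL} and \cite[Section 4]{Lam24}. We show that it depends on $Z$, and that it can be arbitrarily complicated.

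From now on $m=4$, $k\ge1$, $n\ge k+4$, and $\cA(Z):=\cA_{n,k,4}(Z)$. Let $Z_1,\dots,Z_n$ be the columns of $Z$. A {\itshape quadruple} is a four-element set $I=\{i,i+1,j,j+1\}$ of indices modulo $n$. Even-Zohar, Lakrec, and Tessler \cite[Corollary 8.8]{ELT} proved that the boundary of $\cA(Z)$ is the union of the sets
$$
H_I:=\{Y\in\cA(Z): Y\cap\spn(Z_a:a\in I)\neq0\},
$$
on which the twistor coordinates $\langle Y\,i\,i{+}1\,j\,j{+}1\rangle$ vanish. A {\itshape facet} of $\cA(Z)$ is the closure of a connected component of the set of points lying in exactly one $H_I$. This is the usual notion for cyclic polytopes and for $\Gr_{k,k+4}^{\ge0}$. The facets $F_\lambda(Z)$ are indexed by a set of {\itshape labels} $\lambda$ which does not depend on $Z$ (see Theorem \ref{thm:facets}).

In a polytope every nonempty intersection of facets is a ball, and every minimal one is a point. Our main result is that for the amplituhedron, even the minimal intersections obey no topological restriction. Recall that a simplicial complex is {\itshape flag} if its faces are the cliques of a graph.

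\begin{theorem}\label{thm:universal}
Let $N\ge1$ and $k=5N+8$. There exist $n=O(N)$ and a set $\Lambda$ of labels with the following property. For every flag complex $\Delta$ with at most $N$ vertices, there is a nonempty open set of positive matrices $Z$ for which
$$
X:=\bigcap_{\lambda\in\Lambda}F_\lambda(Z)
$$
is homotopy equivalent to $\Delta$, and every facet of $\cA(Z)$ either contains $X$ or is disjoint from $X$.
\end{theorem}

Barycentric subdivisions are flag, so every finite homotopy type occurs. The natural stratification of $\cA(Z)$ groups points according to the facets containing them, and then takes connected components. By the last assertion of Theorem \ref{thm:universal}, the components of $X$ are strata. Hence this stratification is in general not a cell decomposition, even for generic $Z$.

The dependence on $Z$ is visible in much smaller cases. Let $\cN(Z)$ be the {\itshape nerve} of the facets, that is, the simplicial complex of all sets of labels whose facets have a common point. For a polytope, the nerve determines the face lattice.

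\begin{theorem}\label{thm:nerve}
If $k\le2$, then $\cN(Z)$ does not depend on $Z$. If $k\ge3$ and $n\ge7(k-1)$, then there are positive matrices $Z$ and $Z'$ such that $\cN(Z)$ and $\cN(Z')$ have different numbers of faces.
\end{theorem}

It follows that the $m=1$ face poset of \cite{KW,KM} has no analogue for $m=4$:

\begin{corollary}\label{cor:CW}
Let $k\ge3$ and $n\ge7(k-1)$. There is no poset $R$ with order ideals $R_I$ such that for every positive $Z$, the amplituhedron $\cA(Z)$ has a regular CW decomposition with face poset $R$ in which each $H_I$ is the subcomplex given by $R_I$. The same holds with the facets in place of the sets $H_I$.
\end{corollary}

These results are consistent with Lam's ball theorem. They also leave open whether each $\cA(Z)$ has a useful shellable subdivision depending on $Z$.

We can locate where the expected picture breaks down. Call $Y\in\cA(Z)$ {\itshape degenerate} if it meets $\spn(Z_a,Z_{a+1})$ nontrivially for some $a$. This condition has codimension three in $\Gr_{k,k+4}$.

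\begin{theorem}\label{thm:generic}
If $Y=Z(V)$ is not degenerate, then the labels of the facets containing $Y$ are determined by the positroid of $V$. In particular, the sets of labels which arise from nondegenerate points do not depend on $Z$.
\end{theorem}

The proofs of Theorems \ref{thm:universal} and \ref{thm:nerve} rest on one observation. The face $\{Y: Z_s\in Y\}$ lies in $H_I$ whenever $s\in I$, but a facet inside $H_I$ may cover only part of this face (see Example \ref{eg:seven}). On a suitable face which is a cyclic polytope, the facets therefore cut out convex hulls of intervals of vertices. The way these hulls overlap depends on $Z$. To obtain universality, we let the cyclic polytope vary over a cube inside $\cA(Z)$, and arrange that the hulls meet when one quadratic inequality and many linear inequalities hold.

Interior subdivisions of amplituhedra were already known to depend on $Z$, as for the $m=2$ sign chambers of Parisi, Sherman-Bennett, and Williams \cite{PSW}. The subdivisions of faces that we find resemble the chambers used to study loop amplituhedra \cite{FGLS}, and the two-loop amplituhedron is known to have faces which are not cells \cite{DMT}. Theorem \ref{thm:universal} is in the spirit of Mn\"{e}v's universality theorem \cite{Mne}, which we do not use.

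In Section \ref{sec:facets} we describe the facets and prove Theorem \ref{thm:generic}. In Section \ref{sec:blocks} we intersect them with degenerate faces. We prove Theorem \ref{thm:nerve} and Corollary \ref{cor:CW} in Section \ref{sec:nerve}, and Theorem \ref{thm:universal} in Section \ref{sec:universal}.

\section{Facets}\label{sec:facets}

\subsection{Notation and background}

Let $[n]:=\{1,\dots,n\}$. For $A\subseteq[n]$, let $\R^A\subseteq\R^n$ be the coordinate subspace, let $V|_A$ be the projection of $V$ to $\R^A$, and set $r_V(A):=\dim V|_A$. A {\itshape basis of $A$} is a subset $J\subseteq A$ with $|J|=r_V(J)=r_V(A)$. The bases of $[n]$ index the nonzero Pl\"{u}cker coordinates $\Delta_J(V)$, and for $V\in\Gr_{k,n}^{\ge0}$ they form the {\itshape positroid} of $V$. If $V$ is totally nonnegative and $A$ is an interval, then $V|_A$ is totally nonnegative. A {\itshape preimage} of $Y\in\cA(Z)$ is any $V\in\Gr_{k,n}^{\ge0}$ with $Z(V)=Y$.

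The map $(v_1,\dots,v_n)\mapsto(v_2,\dots,v_n,(-1)^{k-1}v_1)$ preserves $\Gr_{k,n}^{\ge0}$, and the same operation on columns preserves positivity of $Z$. We may therefore rotate indices freely.

Let $\var(v)$ be the number of sign changes of $v$, ignoring zeros. Let $\varbar(v)$ be the largest number of sign changes obtainable by assigning signs to the zeros. Our use of the following theorem is modeled on \cite{KW}.

\begin{theorem}[{Gantmakher and Krein; see \cite{Kar}}]\label{thm:GK}
Let $V\in\Gr_{d,n}$, and let $v\in V$ and $w\in V^\perp$ be nonzero. If $V$ is totally nonnegative, then $\var(v)\le d-1$ and $\varbar(w)\ge d$. If $V$ is totally positive, then $\varbar(v)\le d-1$ and $\var(w)\ge d$.
\end{theorem}

We also need two facts about positroids.

\begin{theorem}[{\cite{Pos}; \cite[Section 5]{ARW}}]\label{thm:positroid}
The points of $\Gr_{k,n}^{\ge0}$ with a given positroid $\cM$ form a cell, whose closure consists of the points whose positroid is contained in $\cM$. A matroid of rank $k$ on $[n]$ is a positroid if its base polytope is cut out from the hypersimplex by upper bounds on sums of coordinates over cyclic intervals.
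\end{theorem}

\begin{lemma}\label{lem:lift}
Let $V$ be a preimage of $Y$, and let $I$ be a quadruple. If $u\in\R^I$ and $Zu\in Y$, then $u\in V$. Thus $V\cap\R^I$ depends only on $Y$, and $Y\in H_I$ if and only if $V\cap\R^I\ne0$.
\end{lemma}

\begin{proof}
Take $v\in V$ with $Zv=Zu$. Changing two cyclically consecutive entries of a vector increases $\var$ by at most $2$, so $\var(v-u)\le k+3$. Nonzero vectors in $\ker Z$ have at least $k+4$ sign changes, so $v=u$.
\end{proof}

\subsection{Description of the facets}

The complement of a quadruple $I$ consists of two cyclic intervals, one of which may be empty. We call them the {\itshape arcs} of $I$.

\begin{lemma}\label{lem:split}
Let $Y\in H_I$ be nondegenerate, with preimage $V$. Let $A$ and $B$ be the arcs of $I$, and set $\delta:=\dim(V\cap\R^I)$. Then $r_V(A)+r_V(B)=k-\delta$, and both ranks depend only on $Y$.
\end{lemma}

\begin{proof}
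We have $r_V(A\cup B)=k-\delta$, so we may assume that both arcs are nonempty. Rotate so that $I=\{1,2,j,j+1\}$ and $A=\{3,\dots,j-1\}$, and let $U:=V\cap\R^I$. By nondegeneracy, $U$ projects injectively to both $\R^{\{1,2\}}$ and $\R^{\{j,j+1\}}$. Hence $\delta\le2$, and there are $\delta$-subsets $L,L'\subseteq I$ with $\Delta_L(U)\Delta_{L'}(U)\ne0$ such that $L\subseteq\{1,2\}$ and $|L'\cap\{j,j+1\}|=1$. For every basis $J$ of $A\cup B$, Laplace expansion gives
$$
0<\frac{\Delta_{L'\cup J}(V)}{\Delta_{L\cup J}(V)}=(-1)^{|J\cap A|}\,\frac{\Delta_{L'}(U)}{\Delta_L(U)}.
$$
So the parity of $|J\cap A|$ is determined by $U$. Any two bases are connected by single exchanges, and hence $|J\cap A|$ is constant. A basis of either arc extends to a basis of $A\cup B$, so $|J\cap A|=r_V(A)$ and $|J\cap B|=r_V(B)$. This proves the first claim, and shows that $V|_{A\cup B}=V|_A\oplus V|_B$.

Let $V'$ be another preimage. The ranks $r_V(A)$ and $r_{V'}(A)$ have the same parity by Lemma \ref{lem:lift}. By symmetry, it suffices to show that
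\begin{equation}\label{eq:goal}
r_V(A)+r_{V'}(B)\le k-\delta+1.
\end{equation}
Let $\Omega$ be the space of vectors $(\omega(Z_a))_{a\in[n]}$, where $\omega$ is a linear functional vanishing on $Y$ and on $Z_a$ for $a\in I$. Then $\dim\Omega=\delta$. A nonzero $w\in\Omega$ lies in the row span of $Z$ and vanishes on $I$, so
$$
k+3\ge\varbar(w)\ge4+\varbar(w|_A)+\varbar(w|_B).
$$
Moreover $w|_A\perp V|_A$. Hence $\varbar(w|_A)\ge r_V(A)$ if $w|_A\ne0$, and $\varbar(w|_A)=|A|-1\ge r_V(A)-1$ otherwise. The same holds for $B$ and $V'$. This proves \eqref{eq:goal} if $\delta=1$, or if some $w$ is nonzero on both arcs.

In the remaining case, $\delta=2$ and all of $\Omega$ vanishes on one arc, say $A$. Then the $Z_a$ with $a\in A\cup I$ span a two-dimensional space modulo $Y$. By Lemma \ref{lem:lift}, for each $a\in A$ every preimage contains a nonzero vector supported on $\{a,a+1,a+2\}$. Its $a$th entry is nonzero by nondegeneracy. Thus $A$ has rank $|A|$ in every preimage.
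\end{proof}

\begin{definition}\label{def:label}
A {\itshape label} is a pair $\lambda=\{(A,p),(B,q)\}$, where $A$ and $B$ are the arcs of a quadruple $I_\lambda$, and $p,q$ are integers with
$$
p+q=k-1,\qquad 0\le p\le\max(|A|-1,0),\qquad 0\le q\le\max(|B|-1,0).
$$
We set
$$
P_\lambda:=\{V\in\Gr_{k,n}^{\ge0}: r_V(A)\le p,\ r_V(B)\le q\}\quad\text{and}\quad F_\lambda=F_\lambda(Z):=\{Z(V):V\in P_\lambda\}.
$$
\end{definition}

In physical terms, a label is a factorization channel together with a distribution of helicity between its two sides. We call $I$ {\itshape short} if it consists of four consecutive indices. A short quadruple has a unique label, and then $F_\lambda=H_I$.

\begin{theorem}\label{thm:facets}
The map $\lambda\mapsto F_\lambda$ is a bijection from labels to facets of $\cA(Z)$.
\end{theorem}

\begin{proof}
Fix $\lambda$ and put $I:=I_\lambda$. Every $V\in P_\lambda$ has $r_V(A\cup B)<k$, so $F_\lambda\subseteq H_I$. Let $\cM$ consist of the $k$-subsets $J$ with $|J\cap A|\le p$ and $|J\cap B|\le q$. This is a truncation of a direct sum of uniform matroids, and its base polytope is defined by the same two inequalities. By Theorem \ref{thm:positroid}, $\cM$ is a positroid and $P_\lambda$ is the closure of its cell.

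Let $I'\ne I$ be a quadruple, with $a:=|I'\cap A|$ and $b:=|I'\cap B|$. Then $|I\setminus I'|=a+b\ge1$, and the rank of $[n]\setminus I'$ in $\cM$ is
$$
\min\big(k,\ \min(p+a,|A|)+\min(q+b,|B|)\big)=k.
$$
So the image of the open cell misses $H_{I'}$. Let $F_\lambda^\circ$ be the set of points of $F_\lambda$ which lie in no $H_{I'}$ with $I'\ne I$. It contains the image of the open cell, so it is connected and dense in $F_\lambda$.

Conversely, suppose that $Y=Z(V)$ lies in $H_I$ and in no other $H_{I'}$. Each pair $\{a,a+1\}$ lies in at least two quadruples, so $Y$ is nondegenerate. Let $A$ be any nonempty arc of $I$, and rotate so that $I=\{1,2,j,j+1\}$ and $A=\{3,\dots,j-1\}$. Put $I':=\{1,2,j-1,j\}$. Since $V\cap\R^{\{1,2,j\}}=0$, we have $\delta=1$ in Lemma \ref{lem:split}, so $r_V(A)+r_V(B)=k-1$. If $r_V(A)=|A|$, then
$$
r_V([n]\setminus I')\le(|A|-1)+1+r_V(B)<k,
$$
contradicting $Y\notin H_{I'}$. Hence $\lambda:=\{(A,r_V(A)),(B,r_V(B))\}$ is a label, and $Y\in F_\lambda^\circ$. By Lemma \ref{lem:split}, no other label has this property.

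The sets $F_\lambda^\circ$ therefore partition the set of points lying in exactly one $H_I$ into finitely many connected, relatively closed subsets. These are its connected components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By Lemma \ref{lem:split}, a nondegenerate point $Z(V)$ lies in $F_\lambda$ if and only if $V\in P_\lambda$. Both this condition and nondegeneracy depend only on the positroid of $V$.
\end{proof}

\begin{remark}
The facets have dimension $4k-1$ and cover the boundary, although we will not use this. Indeed, at a point of $F_\lambda^\circ$ we have $\delta=1$, so the hypersurface containing $H_I$ is smooth there. Since $\cA(Z)$ is the closure of its interior, \cite[Corollary 8.8]{ELT} shows that it is locally one side of this hypersurface. Two of the hypersurfaces meet in codimension two, and $\partial\cA(Z)$ is a sphere \cite{Lam26}, so the sets $F_\lambda^\circ$ are together dense in the boundary.
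\end{remark}

\section{Degenerate faces}\label{sec:blocks}

\noindent In this section we study points $Y$ whose preimages contain $k-1$ prescribed vectors of small support. One vector remains free, and it ranges over a cyclic polytope.

\subsection{Blocks}

\begin{definition}\label{def:blocks}
A {\itshape block system} is a collection of $k-1$ disjoint subsets of $[n]$, called {\itshape blocks}, each of which is a singleton or a {\itshape domino} $\{a,a+1\}$ with $a<n$. A {\itshape filling} $\rho$ assigns to each block $D$ a nonzero vector $\rho_D\in\R^D$ with nonnegative entries, up to positive scaling. It is {\itshape full} if each $\rho_D$ has support $D$. Let $R_\rho$ be the span of the $\rho_D$.

The {\itshape reduced index set} $\cD$ consists of the dominoes and of the singletons $\{a\}$ which lie in no block, in their natural order. For $d\in\cD$, let $\sigma_d$ be $-1$ raised to the number of blocks to the left of $d$, and set
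$$
b_d:=\sigma_de_a\ \text{ if } d=\{a\},\qquad b_d:=\sigma_d(e_a-e_{a+1})\ \text{ if } d=\{a,a+1\}.
$$
Let $G_d$ be the image of $Zb_d$ in the five-dimensional space $\R^{k+4}/Z(R_\rho)$. For $J\subseteq\cD$, let $C_J=C_J(\rho)$ be the cone spanned by the $G_d$ with $d\in J$.
\end{definition}

\begin{lemma}\label{lem:blocks}
Fix a block system and a filling $\rho$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The points of $\Gr_{k,n}^{\ge0}$ containing $R_\rho$ are the spaces $V=R_\rho+\R v$, where $v=\sum_{d\in\cD}v_db_d$ is nonzero and all $v_d\ge0$.
\item In a suitable basis, the vectors $G_d$ are the columns of a positive matrix. In particular, $C_\cD$ is a pointed cone over a cyclic $4$-polytope.
\item Let $V$ be as in (i), and let $A$ be an arc of a quadruple. Suppose that $\rho$ is full, or that every block meeting $A$ is contained in $A$. Then $r_V(A)$ is the number of blocks meeting $A$, plus $1$ if $v_d\ne0$ for some $d\subseteq A$.
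\end{enumerate}
\end{lemma}

\begin{proof}
The $b_d$ form a basis of $\R^n/R_\rho$. Let $\pi$ be the wedge product of the $\rho_D$ from left to right. We have $(e_a-e_{a+1})\wedge(se_a+s'e_{a+1})=(s+s')\,e_a\wedge e_{a+1}$, and $\sigma_d$ is the sign of moving $b_d$ past the blocks to its left. Hence $b_{d_1}\wedge\cdots\wedge b_{d_r}\wedge\pi$ is nonzero with nonnegative coordinates whenever $d_1<\cdots<d_r$. For $r=1$ these vectors have disjoint supports, which gives (i). For $r=5$, applying $Z$ gives (ii).

For (iii), the vectors $\rho_D|_A$ with $D$ meeting $A$ are independent, and the $b_d$ with $d\subseteq A$ are independent modulo their span. Every other $b_d|_A$ lies in that span.
\end{proof}

By Lemma \ref{lem:lift}, if $Y\in\cA(Z)$ contains $Z(R_\rho)$, then every preimage of $Y$ contains $R_\rho$. So these points $Y$ correspond to the rays of $C_\cD$. We write $Y(\rho,y)$ for the point given by a nonzero $y\in C_\cD$. Part (iii) of Lemma \ref{lem:blocks} now gives:

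\begin{corollary}\label{cor:trace}
For each label $\lambda=\{(A,p),(B,q)\}$ there is a set $J_\lambda\subseteq\cD$ such that, for all full fillings $\rho$, we have $V\in P_\lambda$ if and only if $v$ is supported on $J_\lambda$. Consequently
$$
Y(\rho,y)\in F_\lambda\iff y\in C_{J_\lambda}(\rho).
$$
The set $J_\lambda$ is empty, or is obtained from $\cD$ by removing the elements contained in neither, one, or both of $A$ and $B$. Thus it is a cyclic interval of $\cD$, or is contained in a union of two pairs of cyclically consecutive elements.\qed
\end{corollary}

\begin{example}\label{eg:seven}
Let $n=7$, $k=2$, and $I=\{1,2,4,5\}$. The only label of $I$ is $\lambda=\{(\{3\},0),(\{6,7\},1)\}$. Take the single block $\{1\}$. The face $\{Y:Z_1\in Y\}$ is a cyclic $4$-polytope with vertices $2,\dots,7$, and all of it lies in $H_I$. However, $F_\lambda$ meets it only in the $4$-simplex with vertices $2,4,5,6,7$.
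\end{example}

\subsection{Intersections of facets}

We now find facets whose intersection lies entirely in the locus above.

\begin{definition}\label{def:anchored}
Fix a block system. Let $A$ and $B$ be the arcs of a quadruple $I$, each containing at least two indices outside the blocks. We call $B$ {\itshape anchored} if $I$ meets exactly one block, and that block is a singleton. In this case let $q$ be the number of blocks in $B$, and set
$$
\lambda(B):=\{(A,k-1-q),(B,q)\},\qquad J(B):=\{d\in\cD:d\not\subseteq B\}.
$$
The {\itshape window} of a block is the union of the short quadruples containing it.
\end{definition}

The arc $A$ contains $k-2-q$ blocks. So $\lambda(B)$ is a label, and Lemma \ref{lem:blocks}(iii) shows that for every filling, full or not,
\begin{equation}\label{eq:anchored}
Y(\rho,y)\in F_{\lambda(B)}\iff y\in C_{J(B)}(\rho).
\end{equation}

\begin{proposition}\label{prop:cut}
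Let $n\ge14$. Fix a block system with pairwise disjoint windows, and anchored arcs $B_1,\dots,B_M$. Suppose that each block $D$ satisfies one of the following:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item its window is contained in some $B_g$;
\item it is a singleton, and the rest of its window is covered by arcs $B_g$ not containing $D$.
\end{enumerate}
Let $\Lambda$ consist of $\lambda(B_1),\dots,\lambda(B_M)$ and the labels of all short quadruples containing a block. Then $(\rho,y)\mapsto Y(\rho,y)$ is a homeomorphism
$$
\Big\{(\rho,y):\ y\text{ is a ray of }\textstyle\bigcap_{g=1}^MC_{J(B_g)}(\rho)\Big\}\longrightarrow\displaystyle\bigcap_{\lambda\in\Lambda}F_\lambda.
$$
\end{proposition}

\begin{proof}
The map is well defined by \eqref{eq:anchored}. Let $Y$ lie in the intersection, with preimage $V$. For each block $D$, let $U_D$ be the sum of the nonzero spaces $V\cap\R^I$ over the short quadruples $I\supseteq D$. By Lemma \ref{lem:lift}, $U_D$ depends only on $Y$. If $\dim U_D=1$, then $U_D$ is supported on the intersection of these quadruples, which is $D$.

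Suppose that $\dim U_D\ge2$ for some $D$. The $k-1$ windows are disjoint, so $\dim U_D=2$, all other $U_{D'}$ are lines, and every preimage of $Y$ equals $V=\bigoplus_{D'}U_{D'}$. In case (a), $U_D$ contributes $2$ to the rank of an arc $B_g$ containing $D$. In case (b), $U_D$ is not supported on $D$, so it contributes at least $1$ to the rank of an arc $B_g$ not containing $D$. Either way $r_V(B_g)$ exceeds the number of blocks in $B_g$. This contradicts $Y\in F_{\lambda(B_g)}$.

Hence each $U_D=V\cap\R^D$ is spanned by one vector $\rho_D$. If $D=\{a,a+1\}$ and $J$ is a basis of $[n]\setminus D$, then the entries of $\rho_D$ are proportional to $\Delta_{J\cup\{a\}}(V)$ and $\Delta_{J\cup\{a+1\}}(V)$. So we may take $\rho_D$ nonnegative. Thus $Y=Y(\rho,y)$ for a unique filling $\rho$ and ray $y$, and $y$ lies in each $C_{J(B_g)}$ by \eqref{eq:anchored}. The map is therefore a continuous bijection from a compact space.
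\end{proof}

\section{The nerve}\label{sec:nerve}

\subsection{The case $k\le2$}

\begin{proposition}\label{prop:ktwo}
Let $k\le2$, and let $\Lambda$ be a set of labels. Then $\bigcap_{\lambda\in\Lambda}F_\lambda\ne\varnothing$ if and only if $\bigcap_{\lambda\in\Lambda}P_\lambda\ne\varnothing$.
\end{proposition}

\begin{proof}
Let $Y\in\bigcap F_\lambda$; we must find a point of $\bigcap P_\lambda$. If $Y$ is nondegenerate or has a unique preimage, then any preimage will do. By Lemma \ref{lem:lift}, this settles the case $k=1$.

Let $k=2$ and let $Y$ be degenerate. Among the nonzero vectors in a preimage which are supported on a cyclically consecutive pair, choose one with minimal support $D$. Rotate so that $\max D=n$. As in the proof of Proposition \ref{prop:cut}, this vector is a full filling $\rho$ of the block $D$, and $Y=Y(\rho,y)$. The cyclic $4$-polytope is simplicial, so if $y\in\partial C_\cD$ then $Y$ has a unique preimage. We may therefore assume that $y$ is interior.

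Any two cyclically consecutive pairs of vertices lie on a common proper face of the cyclic polytope. Hence no $\lambda\in\Lambda$ forces $v$ to vanish on both of its arcs. Since $p+q=1$, Lemma \ref{lem:blocks}(iii) then gives $D\subseteq I_\lambda$. Thus $J_\lambda$ is the complement of the arc $B_\lambda$ whose rank bound is $0$. If some $d$ lies in every $J_\lambda$, then $R_\rho+\R b_d\in\bigcap P_\lambda$, and we are done.

Otherwise $D=\{n\}$, since a domino $D$ would lie in every $J_\lambda$, and the arcs $B_\lambda$ cover $[n-1]$. As $n\in I_\lambda$, each nonempty $B_\lambda$ has minimum at most $2$ or maximum at least $n-2$. So two of them, $B$ of the first kind and $B'$ of the second, cover $\{2,\dots,n-2\}$. Write $y=\sum v_dG_d=\sum v'_dG_d$ with $v,v'\ge0$, where $v$ vanishes on $B$ and $v'$ vanishes on $B'$. Then $v-v'$ is nonpositive on $B$ and nonnegative on $B'$, so it has at most three sign changes. By Lemma \ref{lem:blocks}(ii) and Theorem \ref{thm:GK}, $v=v'$. Hence $v$ is supported on the cyclically consecutive pair $\{1,n-1\}$ of $\cD$, which contradicts $y$ being interior.
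\end{proof}

\subsection{The moment curve}\label{sec:moment}

We identify $\R^{k+4}$ with the dual of the space of polynomials in $x$ of degree at most $k+3$, and write $\ev_x$ for evaluation at $x$. If $x_1<\cdots<x_n$, then $Z_a:=\ev_{x_a}$ defines a positive matrix.

Let $\cP$ be the space of polynomials of degree at most $4$. We call $\theta\in(-\pi,\pi)$ the {\itshape angle} of $x=\tan(\theta/2)$. Setting
$$
\hat\phi(\theta):=\phi(x)/e(x),\qquad\text{where } e(x):=(1+x^2)^2,
$$
identifies $\cP$ with the trigonometric polynomials of degree at most $2$. Let $y_0\in\cP^*$ be the functional sending $\phi$ to the mean of $\hat\phi$. If the angles of three points form an equilateral triangle, then $y_0$ is a positive combination of the evaluations at these points.

\subsection{The case $k\ge3$}

\begin{proposition}\label{prop:kthree}
Let $k\ge3$ and $n\ge7(k-1)$. There is a set of labels which is a face of $\cN(Z)$ for some positive $Z$, and is not a face for some other positive $Z$.
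\end{proposition}

\begin{proof}
Take singleton blocks at $4,11,\dots,7(k-3)+4$ and at $n-3$. The arcs
$$
B_1:=\{1,2,3\},\quad B_2:=\{5,\dots,n-7\},\quad B_3:=\{n-6,n-5,n-4\},\quad B_4:=\{n-2,n-1,n\}
$$
are anchored. The blocks at $4$ and $n-3$ satisfy condition (b) of Proposition \ref{prop:cut}, and the others satisfy (a). Let $\Lambda$ be as in that proposition.

Let $Z_a=\ev_{x_a}$, and put $\Pi(x):=\prod_s(x_s-x)$, where $\{s\}$ runs over the blocks. The annihilator of $Z(R_\rho)$ is $\Pi\cdot\cP$, so we may identify the quotient with $\cP^*$. Since $\Pi(x_a)$ has sign $\sigma_{\{a\}}$, we get $G_{\{a\}}=|\Pi(x_a)|\ev_{x_a}$. Hence $\Lambda$ is a face of $\cN(Z)$ if and only if the four cones spanned by $\{\ev_{x_a}:\{a\}\in J(B_g)\}$ share a ray.

First choose the angles of the twelve indices in $B_1\cup\{5,6,7\}\cup B_3\cup B_4$ to form a regular $12$-gon. Each $J(B_g)$ contains nine consecutive vertices of the $12$-gon, and hence an equilateral triangle. So $y_0$ lies in all four cones.

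Next let the points indexed by $B_1,\dots,B_4$ cluster at four distinct real numbers. In the hyperplane $y(e)=1$, the four cones converge to the four facets of a tetrahedron, which have no common point. By compactness, the cones share no ray once the clusters are small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nerve}]
The first assertion is Proposition \ref{prop:ktwo}. For the second, recall that the positive matrices form a connected space. By Proposition \ref{prop:kthree}, there is some $Z$ near which $\cN$ is not constant. Each $P_\lambda$ is compact, so having empty intersection is an open condition on the matrix. Thus $\cN(Z')\subseteq\cN(Z)$ for all $Z'$ near $Z$, and for some $Z'$ the containment is strict.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CW}]
An isomorphism between the face posets of two regular CW complexes is induced by a homeomorphism \cite{Bjo}. We would thus obtain a homeomorphism $\cA(Z)\to\cA(Z')$ preserving each $H_I$, or each facet. In either case it maps the facets of $\cA(Z)$ bijectively to those of $\cA(Z')$. So the nerves are isomorphic, contradicting Theorem \ref{thm:nerve}.
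\end{proof}

\begin{remark}
By Lemma \ref{lem:lift}, the nerve of the sets $H_I$ does not depend on $Z$. The dependence on $Z$ is therefore invisible if one records only which boundary twistor coordinates can vanish simultaneously.
\end{remark}

\section{Universality}\label{sec:universal}

\noindent In this section we prove Theorem \ref{thm:universal}. Fix $N\ge1$, and set $M:=3N+7$ and $k:=M+2N+1=5N+8$. We will use $M$ singleton blocks to anchor $M$ arcs, and $2N$ dominoes whose fillings serve as variables.

\subsection{Background}

We need the following standard stability property of semialgebraic sets, and include a proof for completeness.

\begin{lemma}\label{lem:stable}
Let $K\subseteq\R^d$ be a semialgebraic convex body, and let $Q_1,\dots,Q_M$ be polynomials. Suppose that $X_0:=\{x\in K:\text{all }Q_i(x)\ge0\}$ lies in the interior of $K$. Then there exist $\epsilon\in(0,1)$ and $\delta>0$ with the following property. If $\Psi_i$ is within $\delta$ of $Q_i+\epsilon$ in $C^1(K)$ for each $i$, then $X':=\{x\in K:\text{all }\Psi_i(x)\ge0\}$ lies in the interior of $K$ and is homotopy equivalent to $X_0$.
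\end{lemma}

\begin{proof}
Let $Q:=\min_iQ_i$ and $X_s:=\{x\in K:Q(x)\ge-s\}$. For all small $s>0$, the set $X_s$ lies in the interior of $K$ and deformation retracts onto $X_0$ \cite[Chapter 9]{BCR}. Call $i$ {\itshape active} at $x$ if $Q_i(x)=Q(x)$, and call $x$ {\itshape critical} if $0$ is a convex combination of the active gradients. The critical set is a finite union of connected smooth semialgebraic pieces with constant active set. Along such a piece $Q$ has the same derivative as every active $Q_i$, so this derivative is zero. Thus there are finitely many critical values. Choose a small $\epsilon>0$ such that $-\epsilon$ is not one of them.

At each point with $Q=-\epsilon$, some direction increases all active $Q_i$. A partition of unity gives a smooth vector field $\zeta$, supported in the interior of $K$, and a small $\delta_0\in(0,\epsilon)$, such that $\zeta Q_i\ge1$ at every point of $X_{\epsilon+\delta_0}$ where $Q_i\le-\epsilon+\delta_0$. Take $\delta<\delta_0$ so small that also $\zeta\Psi_i>0$ at these points. Then $X_{\epsilon-\delta_0}\subseteq X'\subseteq X_{\epsilon+\delta_0}$. The flow of $\zeta$ preserves $X'$, and increases $Q$ at rate at least $1$ until it reaches $X_{\epsilon-\delta_0}$. Stopping the flow there retracts $X'$ onto $X_{\epsilon-\delta_0}$, which retracts onto $X_0$.
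\end{proof}

\subsection{Construction of the arcs}\label{sec:arcs}

We use the notation of Section \ref{sec:moment}. Given a small $\alpha>0$, define $\beta$ near $2\pi/3$ by $\cos\alpha\cos\beta=-\frac12$. Given angles $\psi_1,\dots,\psi_M$, let $S_g$ be the set of four points with angles $\psi_g\pm\alpha$ and $\psi_g\pm\beta$. We call these points {\itshape nodes}. Define $\phi_g\in\cP$ by
\begin{align*}
\hat\phi_g(\theta)&:=\big(\cos\alpha-\cos(\theta-\psi_g)\big)\big(\cos(\theta-\psi_g)-\cos\beta\big)\\
&\phantom{:}=(\cos\alpha+\cos\beta)\cos(\theta-\psi_g)-\tfrac12\cos2(\theta-\psi_g).
\end{align*}
The polynomial $\phi_g$ has simple roots at $S_g$. It is positive where $\alpha<|\theta-\psi_g|<\beta$, and negative on the open arc $\Theta_g$ from $\psi_g+\beta$ to $\psi_g-\beta+2\pi$. (As $\alpha\to0$, this is the classical zero-mean polynomial which is nonnegative on the longest possible arc; cf.\ \cite{GS}.) Give weight $-\cos\beta$ to the angles $\psi_g\pm\alpha$ and weight $\cos\alpha$ to the angles $\psi_g\pm\beta$. The resulting sum annihilates the frequencies $1$ and $2$, so for each $g$ we have
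\begin{equation}\label{eq:quadrature}
y_0=\sum_{x\in S_g}\omega_x\ev_x\qquad\text{with all }\omega_x>0.
\end{equation}
We now make four choices, none of which depends on $\Delta$.

{\itshape Step 1: nodes.} Take $\psi_g:=2\pi g/5$ for $g\le5$. Choose the other $\psi_g$ so that the $3M$ angles $\psi_g$ and $\psi_g\pm2\pi/3$ are distinct and different from $\pi$. Then take $\alpha<1/100$ so small that the $4M$ nodes are distinct and finite, and no node lies strictly between $\psi_g-\alpha$ and $\psi_g+\alpha$. The formula for $\hat\phi_g$ shows that
\begin{equation}\label{eq:five}
\phi_1,\dots,\phi_5\text{ span }\ker y_0\quad\text{and}\quad\phi_1+\cdots+\phi_5=0.
\end{equation}
Also, every arc of length at most $1/2$ lies in one of $\Theta_1,\dots,\Theta_5$.

{\itshape Step 2: variables.} Consider the rational function
$$
\Gamma(\tau):=\sum_{g=1}^5\phi_g'(\tau)\sum_{x\in S_g}\frac{\omega_x}{x-\tau}.
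$$
It has a simple pole at the node with angle $\psi_1+\beta$, so it takes both signs nearby. Choose distinct points $\tau_1,\dots,\tau_{2N}$ near this node, with $\Gamma(\tau_c)>0$ for $c\le N$ and $\Gamma(\tau_c)<0$ for $c>N$.

{\itshape Step 3: padding.} The nodes and the $\tau_c$ divide the circle into gaps. Insert at least seven further points into each gap, except for the $M$ gaps $(\psi_g-\alpha,\psi_g+\alpha)$, so that consecutive angles differ by less than $1/20$. This requires $O(N)$ points. We call the last point before the angle $\psi_g+\beta$ the $g$th {\itshape anchor}.

{\itshape Step 4: general position.} Perturb the $\psi_g$, the $\tau_c$, and the padding points independently, so that:
\begin{equation}\label{eq:general}
\text{$y_0$ is in the span of the evaluations at four of our points only if they form some $S_g$.}
\end{equation}
To see that this is possible, note that $y_0$ is in the span for the angles $\theta_1,\dots,\theta_4$ if and only if $\prod_i\sin\frac{\theta-\theta_i}2$ has mean zero, that is,
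$$
\cos\tfrac{\theta_1+\theta_2-\theta_3-\theta_4}2+\cos\tfrac{\theta_1+\theta_3-\theta_2-\theta_4}2+\cos\tfrac{\theta_1+\theta_4-\theta_2-\theta_3}2=0.
$$
Four points not forming some $S_g$ split into at least two independently rotating groups. If we rotate a group of two, the left side is nonconstant. If we rotate a group of one, it vanishes identically only when the other three angles are equilateral. No $S_g$ contains an equilateral triple, so generically there is none. Thus \eqref{eq:general} holds generically. The conditions of Steps 1--3 survive a small perturbation, after we rescale $\phi_1,\dots,\phi_5$ by positive constants near $1$ to restore \eqref{eq:five}.

Let $\eta>0$ be small. Replace each $\tau_c$ by the two points $\tau_c\pm\eta$, and list all the points as $x_1<\cdots<x_n$. The blocks are the $M$ anchors and the $2N$ dominoes $\{\tau_c-\eta,\tau_c+\eta\}$, where we identify points with their indices. Let $B_g$ be the set of indices with angle in $\Theta_g$. By Step 3, each $B_g$ is anchored, and any two blocks are separated by at least six indices, so the windows are disjoint. Each window spans an angle less than $1/2$, so it lies in some $B_g$. Thus Proposition \ref{prop:cut} applies, and we let $\Lambda$ be the set of labels it provides.

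\subsection{Construction of the matrix}\label{sec:matrix}

Fix a real number $\xi$ different from all the points chosen in Steps 1--4. Set $Z_a:=\ev_{x_a}$, except that when $x_a$ is the node with angle $\psi_g+\beta$, we set
\begin{equation}\label{eq:perturb}
Z_a:=\ev_{x_a}+\eta\sum_{c=1}^{2N}\mu_{gc}\ev_{\tau_c}+\eta^2\mu_{g0}\ev_\xi.
\end{equation}
The real numbers $\mu_{gc}$ will be chosen later. For any fixed choice, $Z$ is positive for small $\eta$. Indeed, divide a maximal minor by $2\eta$ for each domino it contains. The result tends to a confluent Vandermonde determinant, which is positive.

We parametrize fillings by $t\in[-1,1]^{2N}$, giving the points $\tau_c-\eta$ and $\tau_c+\eta$ the weights $\frac{1-t_c}2$ and $\frac{1+t_c}2$. All $O$-estimates below are uniform in $t$. Put $r_c:=\tau_c+\eta t_c$ and
$$
\tilde\Pi(x):=\prod_{\text{anchors }s}(x_s-x)\prod_{c=1}^{2N}(r_c-x),
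$$
and let $\Pi$ be the value of $\tilde\Pi$ at $\eta=0$. The polynomials of degree at most $k+3$ which vanish at the anchors are
$$
f=\tilde\Pi(x)\Big(\phi(x)+\sum_c\frac{\nu_c}{x-r_c}\Big),\qquad\phi\in\cP,\ \nu_c\in\R.
$$
Such an $f$ annihilates $Z(R_\rho)$ if and only if, for all $c$,
$$
0=\tfrac{1-t_c}2f(\tau_c-\eta)+\tfrac{1+t_c}2f(\tau_c+\eta)=f(r_c)+\tfrac12\eta^2(1-t_c^2)f''(\tau_c)+O(\eta^3).
$$
Since $f(r_c)=\tilde\Pi'(r_c)\nu_c$, this linear system for the $\nu_c$ is invertible at $\eta=0$. Its solution is linear in $\phi$ and analytic in $(\eta,t)$, and satisfies
\begin{equation}\label{eq:nu}
\nu_c=-\eta^2(1-t_c^2)\big(\phi'(\tau_c)+\kappa_c\phi(\tau_c)\big)+O(\eta^3),\qquad\kappa_c:=\frac{\Pi''(\tau_c)}{2\Pi'(\tau_c)}.
\end{equation}
Write $f_\phi$ for the resulting polynomial. The map $\phi\mapsto f_\phi$ identifies $\R^{k+4}/Z(R_\rho)$ with $\cP^*$.

The sign of $\tilde\Pi(x_a)$ is $\sigma_{\{a\}}$, and the sign of $-\Pi'(\tau_c)$ is $\sigma_d$ for the $c$th domino $d$. After positive rescaling we may therefore take
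$$
G_{\{a\}}(\phi)=\frac{Z_a(f_\phi)}{\tilde\Pi(x_a)},\qquad G_d(\phi)=\frac{f_\phi(\tau_c+\eta)-f_\phi(\tau_c-\eta)}{2\eta\,\Pi'(\tau_c)}.
$$
These are analytic in $(\eta,t)$. At $\eta=0$ they equal $\ev_{x_a}$ and $\ev_{\tau_c}$.

Now let $x_a$ be a node. We have $f_\phi(\tau_c)=-\eta t_c\Pi'(\tau_c)\phi(\tau_c)+O(\eta^2)$, so \eqref{eq:perturb} and \eqref{eq:nu} give
\begin{equation}\label{eq:G}
G_{\{a\}}(\phi)=\phi(x_a)-\eta^2\sum_c(1-t_c^2)\frac{\phi'(\tau_c)+\kappa_c\phi(\tau_c)}{x_a-\tau_c}+\eta^2L_a(\phi)+O(\eta^3).
\end{equation}
Here $L_a=0$ unless $x_a$ has angle $\psi_g+\beta$ for some $g$, in which case
\begin{equation}\label{eq:L}
L_a(\phi)=\frac1{\Pi(x_a)}\Big(\mu_{g0}\Pi(\xi)\phi(\xi)-\sum_c\mu_{gc}\Pi'(\tau_c)\phi(\tau_c)\,t_c\Big).
\end{equation}

\subsection{The limiting inequalities}

Let $\tilde\phi_g\in\cP$ be the polynomial annihilated by the four functionals $G_{\{a\}}$ with $x_a\in S_g$, normalized by $\tilde\phi_g(\xi)=\phi_g(\xi)$. It is analytic in $(\eta,t)$, and $\tilde\phi_g=\phi_g+O(\eta^2)$. Let $E:=\{z\in\cP^*:z(e)=0\}$, a four-dimensional space dual to $\ker y_0$. For $z\in E$, define
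$$
\Psi_g(t,z):=\eta^{-2}\,(y_0+\eta^2z)(\tilde\phi_g).
$$

\begin{lemma}\label{lem:limit}
There are constants $\gamma_{gc}$, independent of the $\mu_{gc}$, with $\sum_{g=1}^5\gamma_{gc}=\Gamma(\tau_c)$ and the following property. Put
$$
q_g(t,z):=z(\phi_g)-\sum_c\gamma_{gc}t_c^2.
$$
For any affine functions $h_1(t),\dots,h_M(t)$, we can choose the $\mu_{gc}$ so that $\Psi_g\to q_g+h_g$ as $\eta\to0$, in the $C^1$ norm on compact subsets of $[-1,1]^{2N}\times E$.
\end{lemma}

\begin{proof}
By \eqref{eq:quadrature}, we have $y_0(\tilde\phi_g)=\sum_{x_a\in S_g}\omega_{x_a}(\ev_{x_a}-G_{\{a\}})(\tilde\phi_g)$. So by \eqref{eq:G}, $\Psi_g$ extends analytically to $\eta=0$, where its value is
$$
z(\phi_g)+\sum_c\gamma_{gc}(1-t_c^2)-\sum_{x_a\in S_g}\omega_{x_a}L_a(\phi_g),\qquad\gamma_{gc}:=\big(\phi_g'(\tau_c)+\kappa_c\phi_g(\tau_c)\big)\sum_{x\in S_g}\frac{\omega_x}{x-\tau_c}.
$$
Analyticity gives the $C^1$ convergence. The numbers $\Pi(\xi)\phi_g(\xi)$ and $\Pi'(\tau_c)\phi_g(\tau_c)$ are nonzero. By \eqref{eq:L}, we can therefore make the last sum any affine function of $t$, independently for each $g$.

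It remains to show that the terms involving $\kappa_c$ cancel in $\sum_{g\le5}\gamma_{gc}$. Since $\phi_g$ vanishes on $S_g$, \eqref{eq:quadrature} gives
$$
\phi_g(\tau_c)\sum_{x\in S_g}\frac{\omega_x}{x-\tau_c}=-y_0\Big(\frac{\phi_g(x)-\phi_g(\tau_c)}{x-\tau_c}\Big).
$$
The right side is a fixed linear function of $\phi_g$, so its sum over $g\le5$ vanishes by \eqref{eq:five}.
\end{proof}

\begin{lemma}\label{lem:inequalities}
Fix the $\mu_{gc}$. For small $\eta$, the map $(t,z)\mapsto Y(t,y_0+\eta^2z)$ is a homeomorphism from
$$
X':=\{(t,z)\in[-1,1]^{2N}\times E:\text{all }\Psi_g(t,z)\ge0\}
$$
onto $X=\bigcap_{\lambda\in\Lambda}F_\lambda$. Moreover, $X'$ is bounded uniformly in $\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:five}, there is $c_0>0$ with $\min_{g\le5}z(\phi_g)\le-c_0|z|$ for all $z\in E$. Also $\Psi_g(t,z)=z(\tilde\phi_g)+\Psi_g(t,0)$, where $\tilde\phi_g\to\phi_g$ and $\Psi_g(t,0)$ is bounded. This gives the uniform bound.

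For small $\eta$ we have $G_d(e)>0$ for all $d$. So each ray of $C_\cD$ contains a unique point of the form $y=y_0+\eta^2z$ with $z\in E$. By Proposition \ref{prop:cut}, it suffices to show that such a $y$ lies in $\bigcap_gC_{J(B_g)}$ if and only if $y(\tilde\phi_g)\ge0$ for all $g$.

The set $J(B_g)$ consists of the four nodes $S_g$ together with elements at which $\phi_g>0$. Hence for small $\eta$, every generator of $C_{J(B_g)}$ is nonnegative on $\tilde\phi_g$. This proves one direction. Conversely, if all the inequalities hold, then $y=y_0+O(\eta^2)$. Expand $y$ in the basis formed by the four generators indexed by $S_g$ and one other generator of $C_{J(B_g)}$. The first four coefficients are close to the $\omega_x>0$, and the fifth has the sign of $y(\tilde\phi_g)$. So $y\in C_{J(B_g)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}

Let $\Delta$ be a flag complex with vertex set contained in $[N]$. We encode it by a quadratic form, as Motzkin and Straus \cite{MS} did for cliques. Let $W$ be the symmetric $N\times N$ matrix with $W_{ij}=1$ if $\{i,j\}\notin\Delta$ (allowing $i=j$), and $W_{ij}=0$ otherwise. On the standard simplex in $\R^N$, the form $w^{\mathsf T}Ww$ is nonnegative, and its zero set is the geometric realization of $\Delta$.

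{\itshape The model.} The matrix $\mathrm{Id}+W/(2N)$ is positive definite; let $T$ be its symmetric square root. For a small $s>0$, embed the standard simplex in $(-1,1)^{2N}$ by
$$
t_c:=\frac{s\,(Tw)_c}{\sqrt{\Gamma(\tau_c)}},\qquad t_{N+c}:=\frac{s\,w_c}{\sqrt{-\Gamma(\tau_{N+c})}}\qquad(1\le c\le N).
$$
The image is defined by $N+1$ affine equations and $N$ affine inequalities. It is thus defined by $3N+2=M-5$ affine inequalities $\ell_6(t)\ge0,\dots,\ell_M(t)\ge0$. On the image, \eqref{eq:five} and Lemma \ref{lem:limit} give
$$
q_1+\cdots+q_5=-\sum_c\Gamma(\tau_c)t_c^2=-\frac{s^2}{2N}\,w^{\mathsf T}Ww.
$$
Set $Q_g:=q_g$ for $g\le5$ and $Q_g:=\ell_g$ for $g>5$, and let $X_0$ be the set where all $Q_g\ge0$. At a point of $X_0$ we must have $w^{\mathsf T}Ww=0$ and $q_1=\cdots=q_5=0$. For each $w$ with $w^{\mathsf T}Ww=0$, these equations have a unique solution $z$, by \eqref{eq:five}. Hence $X_0$ is homeomorphic to $\Delta$.

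{\itshape The homotopy type.} Let $K$ be the product of $[-1,1]^{2N}$ with a closed ball in $E$. Take the ball so large that its interior contains every $z$ for which $q_1,\dots,q_5\ge-2$ at some $t\in[-1,1]^{2N}$. Let $\epsilon$ and $\delta$ be given by Lemma \ref{lem:stable}. Choose $C>0$ so that $q_g/C$ has $C^1$ norm less than $\delta/2$ on $K$ for all $g>5$. Apply Lemma \ref{lem:limit} with
$$
h_g:=\epsilon\ \text{ for }g\le5,\qquad h_g:=C(\ell_g+\epsilon)\ \text{ for }g>5.
$$
For small $\eta$, the functions $\Psi_1,\dots,\Psi_5,\Psi_6/C,\dots,\Psi_M/C$ are within $\delta$ of the $Q_g+\epsilon$ in $C^1(K)$. The bound in the proof of Lemma \ref{lem:inequalities} shows that $X'\subseteq K$ for small $\eta$. By Lemmas \ref{lem:stable} and \ref{lem:inequalities}, $X$ is homotopy equivalent to $\Delta$. Furthermore $t\in(-1,1)^{2N}$ throughout $X'$, so all the fillings involved are full.

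{\itshape The other facets.} Let $\lambda$ be any label, and let $J:=J_\lambda$ be as in Corollary \ref{cor:trace}. Let $C_J^0$ be the cone $C_J$ at $\eta=0$, which is spanned by evaluations. On $X$ we have $y\to y_0$ uniformly as $\eta\to0$. So for small $\eta$, the facet $F_\lambda$ contains $X$ if $y_0$ is interior to $C_J^0$, and it misses $X$ if $y_0\notin C_J^0$.

Otherwise $y_0$ lies on a supporting hyperplane of $C_J^0$, and in the cone spanned by at most four generators on that hyperplane. By \eqref{eq:general}, these generators are indexed by some $S_g$. Thus $S_g\subseteq J$, and $\phi_g$ does not take both signs on $J$. The nodes at $\psi_g\pm\beta$ are not adjacent in $\cD$ to any other element of $S_g$, so Corollary \ref{cor:trace} shows that $J$ is a cyclic interval. It therefore contains all elements of $\cD$ in at least three of the four arcs between the nodes of $S_g$. One of these three is an arc on which $\phi_g>0$, so $J$ has no element in $\Theta_g$. Hence $J=J(B_g)$, and $F_\lambda$ contains $X$.

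{\itshape Openness.} Finally, fix $\eta$. A small perturbation of $Z$ perturbs the $G_d$, and hence the $\Psi_g$, slightly in the $C^1$ norm. Every estimate above has room for such a perturbation. The conclusions therefore hold on a neighborhood of $Z$.\qed

\begin{remark}
One may prefer to merge all facets with the same quadruple into a single boundary component, as in the theory of positive geometries \cite{ABL}. Then $X$ is still a union of connected components of an intersection of boundary components. Indeed, a short quadruple has only one facet. If $\lambda\ne\lambda(B_g)$ has the same quadruple as $\lambda(B_g)$, then by Lemma \ref{lem:blocks}(iii), $J_\lambda$ is empty or consists of the elements lying in $B_g$ or in that quadruple. Their angles lie in an open half-circle, so $y_0\notin C_{J_\lambda}^0$ and $F_\lambda$ misses $X$.
\end{remark}

\begin{remark}
We do not know the smallest $n$ for which $\cN(Z)$ depends on $Z$ when $k\ge3$. Some lower bound is necessary: for $n\le k+5$, all positive matrices are related by row operations and positive rescalings of columns. It would also be interesting to know the smallest $k$ for which a stratum fails to be a cell.
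\end{remark}

\begin{thebibliography}{99}

\bibitem{ARW} F.~Ardila, F.~Rinc\'{o}n, and L.~Williams, Positroids and non-crossing partitions, {\itshape Trans. Amer. Math. Soc.} 368 (2016), 337--363.

\bibitem{ABL} N.~Arkani-Hamed, Y.~Bai, and T.~Lam, Positive geometries and canonical forms, {\itshape J. High Energy Phys.} 2017, no.~11, 039.

\bibitem{AHT} N.~Arkani-Hamed and J.~Trnka, The amplituhedron, {\itshape J. High Energy Phys.} 2014, no.~10, 030.

\bibitem{Bjo} A.~Bj\"{o}rner, Posets, regular CW complexes and Bruhat order, {\itshape European J. Combin.} 5 (1984), 7--16.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, {\itshape Real algebraic geometry}, Springer, 1998.

\bibitem{DMT} G.~Dian, E.~Mazzucchelli, and F.~Tellander, The two-loop amplituhedron, arXiv:2410.11501.

\bibitem{ELT} C.~Even-Zohar, T.~Lakrec, and R.~J.~Tessler, The amplituhedron BCFW triangulation, {\itshape Invent. Math.} 239 (2025), 1009--1138.

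\bibitem{FGLS} L.~Ferro, R.~Glew, T.~{\L}ukowski, and J.~Stalknecht, Prescriptive unitarity from positive geometries, {\itshape J. High Energy Phys.} 2024, no.~3, 001.

\bibitem{FL} L.~Ferro and T.~{\L}ukowski, Amplituhedra, and beyond, arXiv:2007.04342.

\bibitem{GKL} P.~Galashin, S.~N.~Karp, and T.~Lam, Regularity theorem for totally nonnegative flag varieties, {\itshape J. Amer. Math. Soc.} 35 (2022), 513--579.

\bibitem{GS} A.~D.~Gilbert and C.~J.~Smyth, Zero-mean cosine polynomials which are non-negative on as long a set as possible, {\itshape J. London Math. Soc.} 62 (2000), 489--504.

\bibitem{HJ} Hernandez Juan, Topology of amplituhedra, preprint (2026), hexagon:2611.01219.

\bibitem{Kar} S.~N.~Karp, Sign variation, the Grassmannian, and total positivity, {\itshape J. Combin. Theory Ser. A} 145 (2017), 308--339.

\bibitem{KM} S.~N.~Karp and J.~Machacek, Shelling the $m=1$ amplituhedron, arXiv:2104.02786.

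\bibitem{KW} S.~N.~Karp and L.~K.~Williams, The $m=1$ amplituhedron and cyclic hyperplane arrangements, {\itshape Int. Math. Res. Not. IMRN} 2019, no.~5, 1401--1462.

\bibitem{Lam24} T.~Lam, On the face stratification of the $m=2$ amplituhedron, arXiv:2403.06948.

\bibitem{Lam26} T.~Lam, The amplituhedron is a ball, arXiv:2612.04015.

\bibitem{Luk} T.~{\L}ukowski, On the boundaries of the $m=2$ amplituhedron, arXiv:1908.00386.

\bibitem{Mne} N.~E.~Mn\"{e}v, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in {\itshape Topology and geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof of a theorem of Tur\'{a}n, {\itshape Canad. J. Math.} 17 (1965), 533--540.

\bibitem{PSW} M.~Parisi, M.~Sherman-Bennett, and L.~Williams, The $m=2$ amplituhedron and the hypersimplex: signs, clusters, tilings, Eulerian numbers, {\itshape Comm. Amer. Math. Soc.} 3 (2023), 329--399.

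\bibitem{Pos} A.~Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem{Stu} B.~Sturmfels, Totally positive matrices and cyclic polytopes, {\itshape Linear Algebra Appl.} 107 (1988), 275--281.

\end{thebibliography}

\end{document}
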